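\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\v{\mbox{\rm Vol}}
\def\Supp{\mbox{\rm Supp}\,}
\begin{document}
\begin{center}
{\Large \bf On the number of log canonical centers}
\\ {\Large \bf of a stable pair}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We prove that the number of log canonical centers of a stable pair is
at most a constant times its volume. The constant depends only on the
dimension and on a DCC set containing the coefficients, and not on the
Cartier index. The same bound holds for the number of chains of
centers, for their total degree, and for the Betti numbers of the dual
complex.
\end{abstract}

\bigskip
{\bf MSC Number:} 14E30, 14J10

\section{Introduction}

A stable curve of genus $g$ has at most $3g-3$ nodes, and the number of
cusps of a complex ball quotient is at most a constant times its volume.
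Nodes and cusps are both log canonical centers. So these are two cases
of one problem: to bound the number of log canonical centers of a stable
pair linearly in its volume. See [11] and [12] for background and
terminology.

We work over ${\bf C}$. A {\it stable pair} $(X,\Delta)$ is an
irreducible projective log canonical (lc) pair, where $\Delta$ is an
effective ${\bf Q}$-divisor and $L=K_X+\Delta$ is ample. Its volume is
$\v(X,\Delta)=L^{\dim X}$. Throughout, $I\subset[0,1]\cap{\bf Q}$ is a
set satisfying the descending chain condition (DCC). The strongest
general result we know of is due to Hacon, McKernan and Xu.

\medskip
{\bf Theorem 1 [9, Theorem 1.1]} {\it The $n$-dimensional stable pairs
with coefficients in $I$ and volume equal to $v$ form a bounded family.
In particular, the number of their lc centers is bounded in terms of
$n$, $I$ and $v$.}

\medskip
This gives no information on the dependence on $v$, and the pairs of
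volume at most $v$ need not form a bounded family. Linear bounds are
available in special cases. For cusps of ball quotients, explicit ones
were given by Parker [13], Hwang [10] and Bakker--Tsimerman [3]. If the
Cartier index of $L$ is fixed, the vanishing theorems of [2] and [6]
produce sections which distinguish the centers, but the resulting
constant grows with the index. If the pair is dlt, every center is cut
out by components of $\lfloor\Delta\rfloor$, and one can combine
adjunction with [8]. To our knowledge the general case has remained open.

\medskip
We settle it here. A {\it stratum} of $(X,\Delta)$ is either $X$ or an lc
center. A {\it chain} is a sequence of strata
$Z_1\supsetneq\cdots\supsetneq Z_r$ with $r\geq1$. Write
$\deg Z=L^{\dim Z}\cdot Z$.

\medskip
{\bf Theorem 2} {\it There is a constant $C=C(n,I)$ such that every
$n$-dimensional stable pair with coefficients in $I$ satisfies
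$$\sum_{Z_1\supsetneq\cdots\supsetneq Z_r}\max\{1,\deg Z_r\}\ \leq\
C\,\v(X,\Delta),$$
where the sum is over all chains. In particular, both the number and the
total degree of the lc centers are at most $C\,\v(X,\Delta)$.}

\medskip
Applied to the components of the normalization, with the conductor added
to the boundary, this bounds the number of strata of a semi-log canonical
stable pair. Thus a stable limit of canonically polarized $n$-folds of
volume $v$ has at most $C(n)\,v$ strata.

On a log resolution of an lc pair, take the divisors which have
coefficient 1 in the crepant boundary. Their dual complex
${\cal D}(X,\Delta)$ is independent of the resolution up to homeomorphism
[5]. A single lc point can contribute arbitrarily large Betti numbers to
it [14], so the next statement is not a formal consequence of Theorem 2.

\medskip
{\bf Theorem 3} {\it There is a constant $C'=C'(n,I)$ such that, for the
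pairs of Theorem 2,
$$\sum_i\dim H^i({\cal D}(X,\Delta),{\bf Q})\ \leq\ C'\,\v(X,\Delta).$$}

\medskip
The linear growth in Theorem 2 is optimal, as one sees from the product
of a fixed stable pair with ${\bf P}_1$ marked at many points. The
condition on the coefficients cannot be omitted: add a small multiple of
a general ample divisor to the boundary of a toric surface. In Section 5
we show that no bound of any kind holds for centers of small positive log
discrepancy.

\medskip
Our proof uses a single pluricanonical form vanishing on all the centers.
We add its zero divisor to the boundary and pass to the log canonical
model. The volume grows by a bounded factor, and every old center is
dominated by a new one. All the new centers lie in a reduced boundary, so
adjunction lowers the dimension. The main input is the effective
birationality theorem of [8]. The use of a birational linear system to
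control the degree of a boundary goes back to [7]. Our constants are
explicit in terms of the birationality constant of [8], for which we give
no estimate.

\section{Results from the minimal model program}

Here we collect the facts used in the proofs. Fix $n$, and enlarge $I$ so
that it contains $1$ and all the numbers $1-1/j$. Let $b$ be its least
positive element. A point counts as a stable pair of volume 1. On
birational varieties, canonical divisors are always defined by the same
rational form.

\medskip
{\bf Proposition 1 [8, Theorem 1.3]} {\it There is a positive integer
$m=m(n,I)$ such that $|\lfloor m(K_X+\Delta)\rfloor|$ defines a birational
map for every stable pair of dimension at most $n$ with coefficients in
$I$.}

\medskip
{\bf Proposition 2 [4, Theorem 1.2]} {\it Let $(Y,\Theta)$ be a projective
klt pair with $K_Y+\Theta$ big. For sufficiently divisible $\ell$, the
system $|\ell(K_Y+\Theta)|$ defines a birational map
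$\phi:Y\dashrightarrow X'$ onto a normal variety, whose inverse contracts
no divisor. The divisor $K_{X'}+\phi_*\Theta$ is ample. On a common
resolution, the pull-back of $K_Y+\Theta$ minus that of
$K_{X'}+\phi_*\Theta$ is effective and exceptional over $X'$.}

\medskip
Every quasi-projective lc pair $(X,\Delta)$ has a {\it dlt modification}
$h:(Y,B)\to X$ [11, Theorem 1.34]. This is a projective birational
morphism such that $(Y,B)$ is ${\bf Q}$-factorial and dlt,
$K_Y+B=h^*(K_X+\Delta)$, and every exceptional divisor has coefficient 1
in $B$. The strata of $(X,\Delta)$ are the images of those of $(Y,B)$. At
the generic point of an lc center of $(Y,B)$, the divisor $B$ is reduced
with simple normal crossings (snc).

\medskip
{\bf Proposition 3 [11, Theorems 4.19 and 4.40], [8, Lemma 4.1]} {\it In
this notation the following hold.

(a) If $V$ is an lc center of $(Y,B)$ and $Z\subset h(V)$ is an lc center
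of $(X,\Delta)$, then some lc center contained in $V$ maps onto $Z$.

(b) Suppose $\Delta$ is reduced. Let $S$ be a component of $\Delta$, with
normalization $S^{\nu}$. Then
$(K_X+\Delta)|_{S^{\nu}}=K_{S^{\nu}}+\Delta_S$, where $(S^{\nu},\Delta_S)$
is lc and has coefficients of the form $1$ or $1-1/j$. Each stratum of
$(Y,B)$ in the strict transform of $S$ maps onto a stratum of
$(S^{\nu},\Delta_S)$.}

\medskip
Part (a) is [11, Theorem 4.40] at the generic point of $Z$. The minimal
centers whose images contain that point are ${\bf P}^1$-linked, so they
all have the image $Z$.

\medskip
{\bf Proposition 4 [2], [6, Theorem 6.3]} {\it Let $G$ be a reduced snc
divisor on a smooth variety $W$, and let $f:W\to X$ be projective. The
support of a non-zero local section of $R^jf_*\omega_W(G)$ contains the
image of a stratum of $(W,G)$.}

\medskip
Our induction replaces a center by another one, possibly of larger
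dimension, so we need a substitute for the degree. Let $(T,H)$ and $(Z,A)$
be projective varieties with ample ${\bf Q}$-divisor classes. We say that
$(T,H)$ {\it dominates} $(Z,A)$ if there is a dominant rational map
$T\dashrightarrow Z$ such that the pull-back of $H$ minus that of $A$ is
pseudo-effective on a resolution of its graph. Pseudo-effectivity can be
tested after any surjective pull-back, so domination is transitive. Put
$$\rho(Z,A):=\inf\,\v(T,\Xi).$$
The infimum is over the stable pairs $(T,\Xi)$ of dimension at most $n$,
with coefficients in $I$, such that $(T,K_T+\Xi)$ dominates $(Z,A)$. It is
$\infty$ if there are none. If $(Z',A')$ dominates $(Z,A)$, then
$\rho(Z,A)\leq\rho(Z',A')$.

\medskip
{\bf Corollary 1} {\it $\max\{1,A^{\dim Z}\}\leq m^n\rho(Z,A)$.}

\medskip
{\it Proof of Corollary 1}. Take $(T,\Xi)$ as above, with $e=\dim T$ and
$d=\dim Z$. Choose a resolution of the graph on which the moving part $M$
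of $|\lfloor m(K_T+\Xi)\rfloor|$ is free. Write $H$ for the pull-back of
$K_T+\Xi$, and $A$ again for that of $A$. The classes $H$, $M$, $A$ are
nef, while $mH-M$ and $H-A$ are pseudo-effective. Hence
$$m^eH^e\geq M^e\geq1,\qquad
m^{e-d}H^e\geq M^{e-d}\cdot A^d=(M^{e-d}\cdot\Phi)(A^d\cdot Z),$$
where $\Phi$ is a general fiber over $Z$. Since $M$ defines a birational
morphism, $M^{e-d}\cdot\Phi$ is a positive integer. $\Box$

\section{Proof of Theorem 2}

Let $(X,\Delta)$ be a stable pair of dimension $k$, $1\leq k\leq n$, with
coefficients in $I$. Put
$$L=K_X+\Delta,\qquad a=(n+1)m+1,\qquad \lambda=(1+a/b)^n.$$
For a stratum $Z$ we abbreviate $\rho(Z,L|_Z)$ to $\rho(Z)$, and similarly
for other stable pairs. The proof rests on three lemmas.

\medskip
{\bf Lemma 1} {\it There is a ${\bf Q}$-divisor $R\sim_{\bf Q}aL$ such
that $R\geq\Delta$, all non-zero coefficients of $R$ are at least $b$, and
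$\Supp R$ contains every lc center of $(X,\Delta)$.}

\medskip
{\it Proof of Lemma 1}. Take a log resolution $\mu:Y\to X$ on which the
map of Proposition 1 is a morphism, and write $K_Y+B=\mu^*L$. For a
non-zero $\varphi\in H^0(X,\lfloor mL\rfloor)$ we have
$$m\mu^*L+{\rm div}\,\varphi=M+N,$$
where $N\geq0$ is the fixed part and $M$ is an effective integral divisor
which is free and big. By Kawamata--Viehweg vanishing,
$h^0(Y,K_Y+jM)$ is a polynomial of degree $k$ in $j$ for $j\geq1$. It is
therefore non-zero for some $1\leq j\leq k+1$. So there is a rational
function $\psi$ with
$$G:=K_Y+(n+1)M+{\rm div}\,\psi\geq0.$$
Set $R=aL+{\rm div}(\varphi^{n+1}\psi)$. Then
$$\mu^*R=B+G+(n+1)N\geq B.$$
Pushing forward gives $R\geq\Delta$. Away from the components of $\Delta$
the coefficients of $R$ are integers, so all non-zero coefficients are at
least $b$. Each component of $B$ with coefficient 1 lies in
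$\Supp\mu^*R=\mu^{-1}(\Supp R)$, and each lc center lies in the image of
such a component. $\Box$

\medskip
{\bf Lemma 2} {\it There are a stable pair $(X',\Delta')$, with
$L'=K_{X'}+\Delta'$, and a birational map $g:X'\dashrightarrow X$ with the
following properties.

(i) $\Delta'$ is reduced and $\v(X',\Delta')\leq\lambda\,\v(X,\Delta)$.

(ii) $(X',\Theta')$ is klt for some $\Theta'\geq0$, and every lc center of
$(X',\Delta')$ lies in $\Delta'$.

(iii) Let $p:W\to X'$, $q:W\to X$ be a common resolution. Then
$F:=p^*L'-q^*L$ is effective, its support is a union of fibers of $p$, and
$g$ is a morphism on $X^{\circ}:=X'\setminus p(\Supp F)$.}

\medskip
{\it Proof of Lemma 2}. Take $R$ as in Lemma 1. Now let $\mu:Y\to X$ be a
log resolution of $(X,R)$, and write $K_Y+B=\mu^*L$ and $H=\mu^*R$. A
component of $B$ which is not in $H$ is $\mu$-exceptional, and its image
meets $U:=X\setminus\Supp R$. By Lemma 1 its coefficient is less than 1.

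Define $\Gamma$ by giving the components of $H$ the coefficient 1, and
every other prime divisor the larger of 0 and its coefficient in $B$. Then
$(Y,\Gamma)$ is lc, $\Gamma\geq B$, and $\mu_*\Gamma=R_{\rm red}$. In
particular $K_Y+\Gamma$ is big.

For small rational $\epsilon>0$, the coefficients of $\Gamma-\epsilon H$
lie in $[0,1)$. Since $H$ is semi-ample, there is an effective
$A\sim_{\bf Q}\epsilon H$ such that $(Y,\Theta)$ is klt, where
$\Theta=\Gamma-\epsilon H+A$. Let $\phi:Y\dashrightarrow X'$ be given by
Proposition 2, and put
$$\Delta'=\phi_*\Gamma,\qquad\Theta'=\phi_*\Theta,\qquad
g=\mu\circ\phi^{-1}.$$
As $\Gamma\sim_{\bf Q}\Theta$, the conclusions of Proposition 2 hold for
$\Gamma$ too. Thus $(X',\Theta')$ is klt, and $(X',\Delta')$ is a stable
pair whose volume is that of $K_Y+\Gamma$.

\smallskip
(i) For sufficiently divisible $\ell$ we have inclusions
$$H^0(X,\ell L)\subset H^0(Y,\ell(K_Y+\Gamma))\subset
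H^0(X,\ell(K_X+R_{\rm red})).$$
The second one gives the volume bound, because
$$K_X+R_{\rm red}\leq L+R/b\sim_{\bf Q}(1+a/b)L.$$
On $U$ we have $K_X+R_{\rm red}=L$. So the middle space restricts to a
space of sections of the line bundle $\ell L|_U$, and by the first
inclusion it has no base point there. Hence $g^{-1}$ is a morphism on $U$.
It follows that $\phi$ contracts every component of $\Gamma$ which is not
in $H$, so $\Delta'$ is reduced.

\smallskip
(ii) Outside $\Delta'$ the divisor $K_{X'}$ is ${\bf Q}$-Cartier. Since
$(X',\Theta')$ is klt, $X'$ is klt there.

\smallskip
(iii) The divisor $-F$ is $p$-nef. Since $\phi^{-1}$ contracts no divisor,
$p_*F=\phi_*(\Gamma-B)\geq0$. By the negativity lemma [12, Lemma 3.39],
$F\geq0$ and each fiber of $p$ is either contained in $\Supp F$ or
disjoint from it. On a fiber of the second kind $q^*L$ is numerically
trivial, so $q$ maps this connected fiber to a point. As $X'$ is normal,
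$g$ is a morphism on $X^{\circ}$. $\Box$

\medskip
The open set $X^{\circ}$ does not change when $W$ is replaced by a higher
model.

\medskip
{\bf Lemma 3} {\it Let $Z_1\supsetneq\cdots\supsetneq Z_r$ be lc centers
of $(X,\Delta)$. There are lc centers
$Z_1'\supsetneq\cdots\supsetneq Z_r'$ of $(X',\Delta')$, all meeting
$X^{\circ}$, such that $g(Z_i'\cap X^{\circ})$ is dense in $Z_i$ and
$\rho(Z_i)\leq\rho(Z_i')$.}

\medskip
{\it Proof of Lemma 3}. First let $E$ be any lc place of $(X,\Delta)$,
that is, a divisor over $X$ with log discrepancy 0. Choose $W$ so that $E$
is a divisor on $W$, and write
$$K_W+B_W=q^*L,\qquad K_W+B_W'=p^*L'.$$
Then $F=B_W'-B_W\geq0$. The coefficient of $E$ is 1 in $B_W$ and at most 1
in $B_W'$. So $E$ is an lc place of $(X',\Delta')$ and is not a component
of $F$. By Lemma 2 (iii), $p(E)$ meets $X^{\circ}$, and $g$ maps it
dominantly to $q(E)$. The divisor $E$ surjects onto the graph of this map,
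and $F|_E$ is effective. Hence $(p(E),L')$ dominates $(q(E),L)$, and
$\rho(q(E))\leq\rho(p(E))$.

It remains to find lc places with centers $Z_i$ on $X$ whose centers on
$X'$ are nested. By Proposition 3 (a), a dlt modification of $(X,\Delta)$
has lc centers $V_1\supsetneq\cdots\supsetneq V_r$ mapping onto the $Z_i$.
At the generic point of $V_r$, choose parameters $x_1,\ldots,x_c$ such
that the boundary is $\{x_1\cdots x_c=0\}$ and
$$V_i=\{x_1=\cdots=x_{c_i}=0\},\qquad c_1<\cdots<c_r=c.$$
For non-zero $t\in{\bf Q}_{\geq0}^c$, let $v_t$ be the monomial valuation
with $v_t(x_j)=t_j$. It is a multiple of the order along an lc place. If
the support of $t$ is $\{1,\ldots,c_i\}$, its center on $X$ is $Z_i$. For
each non-zero rational function $\varphi$, the value $v_t(\varphi)$ is
continuous in $t$.

Given a closed subset $Z'\subset X'$, choose a very ample line bundle with
a basis of sections $s_0,\ldots,s_N$, and with sections
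$u_1,\ldots,u_{\ell}$ cutting out $Z'$. The center of $v_t$ on $X'$ lies
in $Z'$ if and only if
$$\min_j v_t(u_j/s_0)>\min_j v_t(s_j/s_0).$$
This is an open condition on $t$. We can therefore choose
$t^{(1)},\ldots,t^{(r)}$ in turn, with $t^{(i)}$ of support
$\{1,\ldots,c_i\}$, and with $t^{(i+1)}$ so close to $t^{(i)}$ that the
centers $Z_i'$ on $X'$ satisfy $Z_{i+1}'\subset Z_i'$. The inclusions are
strict because the $Z_i$ are distinct. $\Box$

\medskip
{\it Proof of Theorem 2}. Put
$$\sigma(X,\Delta)=\sum_{Z_1\supsetneq\cdots\supsetneq Z_r}\rho(Z_r),$$
where the sum is over all chains. Let $\sigma_0(X,\Delta)$ be the same sum
over the chains with $Z_1\neq X$. Since $\rho(X)\leq\v(X,\Delta)$,
$$\sigma(X,\Delta)\leq\v(X,\Delta)+2\sigma_0(X,\Delta).$$
We prove by induction on $k=\dim X$ that
$$\sigma(X,\Delta)\leq(1+2a\lambda)^k\,\v(X,\Delta).\eqno(*)$$
This is clear for $k=0$. For $k\geq1$, take $(X',\Delta')$ from Lemma 2.
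In Lemma 3 the chain $(Z_i')$ determines the chain $(Z_i)$, so
$$\sigma_0(X,\Delta)\leq\sigma_0(X',\Delta').$$

Consider a chain $(Z_i')$ of lc centers of $(X',\Delta')$. By Lemma 2
(ii), $Z_1'$ lies in a component $S$ of $\Delta'$. Starting from the
strict transform of $S$ on a dlt modification, apply Proposition 3 (a)
repeatedly, and then Proposition 3 (b). This gives a chain $(\tilde Z_i)$
of $(S^{\nu},\Delta_S)$ which maps onto $(Z_i')$, and hence determines it.
Since $K_{S^{\nu}}+\Delta_S$ is the pull-back of $L'$, the pair
$(S^{\nu},\Delta_S)$ is stable and $\rho(Z_r')\leq\rho(\tilde Z_r)$. Its
coefficients lie in $I$. By induction,
$$\sigma_0(X',\Delta')\leq\sum_S\sigma(S^{\nu},\Delta_S)\leq
(1+2a\lambda)^{k-1}\,(L')^{k-1}\cdot\Delta'.$$
Lemma 1, applied to $(X',\Delta')$, gives $R'\geq\Delta'$ with
$R'\sim_{\bf Q}aL'$. Therefore
$$(L')^{k-1}\cdot\Delta'\leq a\,(L')^k\leq a\lambda\,\v(X,\Delta).$$
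Together these inequalities give $(*)$. By Corollary 1, the theorem holds
with $C=m^n(1+2a\lambda)^n$. $\Box$

\section{Proof of Theorem 3}

We show that on the model of Lemma 2, each lc center contributes at most
1 to the total Betti number.

\medskip
{\bf Lemma 4} {\it Let $(X,\Delta)$ be a quasi-projective lc pair with
$\Delta$ reduced, and suppose $(X,\Theta)$ is klt for some $\Theta\geq0$.
Then $\sum_i\dim H^i({\cal D}(X,\Delta),{\bf Q})$ is at most the number of
lc centers of $(X,\Delta)$.}

\medskip
{\it Proof of Lemma 4}. Let $h:(Y,B)\to X$ be a dlt modification, so that
$B$ is reduced. For small $t>0$ the pair $(X,(1-t)\Delta+t\Theta)$ is klt,
and its crepant boundary on $Y$ is effective. Thus the integral divisor
$K_Y+B$ is numerically equivalent over $X$ to the log canonical divisor of
a klt pair. Relative Kawamata--Viehweg vanishing gives
$R^jh_*{\cal O}(K_Y+B)=0$ for $j>0$.

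Let $r:W\to Y$ be a log resolution which is an isomorphism over the snc
locus. The strict transform $D$ of $B$ is the part of the crepant boundary
with coefficient 1, and all other coefficients are less than 1. Hence
$r_*\omega_W(D)={\cal O}(K_Y+B)$. The higher direct images vanish by
Proposition 4. So for $f=h\circ r$,
$$R^jf_*\omega_W(D)=0\qquad\mbox{for }j>0.\eqno(**)$$
Blow up the strata of $D$ in order of increasing dimension, and replace
$D$ by its reduced preimage. This pulls back $K_W+D$, so $(**)$ persists.
It subdivides the dual complex barycentrically. Now every stratum of $D$
has the same image in $X$ as one of the components containing it.

For an lc center $Z$, consider the cells of the dual complex whose strata
map onto $Z$. Adding these cells one center at a time, in order of
non-increasing $\dim Z$, gives a filtration by subcomplexes. Let
$C^{\bullet}(Z)$ be the rational relative cochain complex of the step
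belonging to $Z$. It suffices to show that its cohomology has total
dimension at most 1.

Shrink $X$ around the generic point $\eta$ of $Z$, so that the image of
every stratum contains $Z$. Write $D=E+G$, where $E$ consists of the
components with image $Z$. The strata with image $Z$ are exactly those
contained in $E$, and the image of each stratum of $(W,G)$ is strictly
larger than $Z$. Consider
$$0\longrightarrow\omega_W(G)\longrightarrow\omega_W(D)\longrightarrow
\omega_E(G)\longrightarrow0.$$
By Proposition 4, all the connecting maps
$R^jf_*\omega_E(G)\to R^{j+1}f_*\omega_W(G)$ are zero. By $(**)$, it
follows that $R^jf_*\omega_E(G)=0$ for $j>0$, and that $f_*\omega_E(G)$ is
a quotient of $f_*\omega_W(D)\subset{\cal O}(K_X+\Delta)$.

Suppose this quotient is non-zero at $\eta$. Then some local section $s$
of $f_*\omega_W(D)$ does not vanish along some component of $E$. The
effective ${\bf Q}$-Cartier divisor $K_X+\Delta+{\rm div}\,s$ pulls back
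with coefficient 0 along that component, so it misses $\eta$. Thus $s$
generates ${\cal O}(K_X+\Delta)$ at $\eta$. In all cases, then,
$f_*\omega_E(G)$ has rank at most 1 on $Z$.

Let $E_z$ be the fiber over a general closed point $z\in Z$. It is a
projective snc variety meeting $G$ transversally. Base change and Serre
duality give
$$\sum_i h^i(E_z,{\cal O}_{E_z}(-G))\leq1.$$
By the mixed Hodge theory of normal crossing varieties,
$H^i(E_z,{\cal O}_{E_z}(-G))$ is the graded piece ${\rm Gr}_F^0$ of
$H_c^i(E_z\setminus G,{\bf C})$, and the part of weight 0 injects into it.
The part of weight 0 is computed by the complex of locally constant
functions on the fibers $V_z$, where $V$ runs over the strata of $D$
contained in $E$. Monodromy over an open subset of $Z$ acts on this
complex through a finite group. It permutes the components of each $V_z$
transitively, so the invariant subcomplex is $C^{\bullet}(Z)$. Hence the
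cohomology of $C^{\bullet}(Z)$ embeds in the part of weight 0, and has
total dimension at most 1. $\Box$

\medskip
{\it Proof of Theorem 3}. Use the notation of Lemmas 2 and 3, choosing $W$
so that $\Supp B_W\cup\Supp B_W'$ is snc. We saw that no component of
$B_W$ with coefficient 1 is a component of $F$. So every stratum formed by
these components meets $W\setminus\Supp F=p^{-1}(X^{\circ})$. On this open
set $B_W=B_W'$. Therefore
$${\cal D}(X,\Delta)\cong{\cal D}(X^{\circ},\Delta'|_{X^{\circ}}).$$
By Lemma 2, the pair on the right satisfies the hypotheses of Lemma 4. The
total Betti number is thus at most the number of lc centers of
$(X',\Delta')$. By Theorem 2 and Lemma 2 (i), this number is at most
$C\lambda\,\v(X,\Delta)$. $\Box$

\section{An example}

The following surfaces are of the type studied in [1]. Fix $k\geq2$, and
let $N$ be a large multiple of $k!$. For $1\leq i\leq k$ put
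$$w_i=(i,(k+1-i)^2),\qquad v_i=Nw_i+(1,0).$$
The $v_i$ are primitive, since each prime dividing the second entry
divides $N$. Let $\pi:X\to{\bf P}_2$ be the toric modification over the
origin which adds the rays $v_i$, and let $E_i$ be the corresponding
curves. Let $\Delta$ be the strict transform of the three coordinate lines
and two general lines. Then $(X,\Delta)$ is lc and
$$K_X+\Delta\sim\pi^*{\cal O}(2)-\sum_iE_i.$$
The polygon of this divisor is
$$\{u\in{\bf R}^2:\ u_1,u_2\geq0,\ \ u_1+u_2\leq2,\ \
\langle u,v_i\rangle\geq1\mbox{ for all }i\}.$$
The $v_i$ lie on the graph of a strictly convex decreasing function, so
each inequality defines an edge. Hence $(X,\Delta)$ is stable, of volume
less than 4.

At the klt point $E_i\cap E_{i+1}$, the log discrepancies of toric
valuations are given by $\langle u,\cdot\rangle$, where $u$ is the
corresponding vertex of the polygon. This vertex satisfies
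$u_1+u_2\leq1/N$. For large $N$, the vector $w_i+w_{i+1}$ lies inside the
cone spanned by $v_i$ and $v_{i+1}$. So $X$ has $k-1$ isolated klt
singularities with minimal log discrepancy at most $2k^2/N$.

Consequently, for any $\epsilon>0$, an upper bound on the volume does not
bound the number of centers of divisors with log discrepancy less than
$\epsilon$. The pair $(X,\Delta+\frac12\sum E_i)$ is also stable of volume
less than 4, so the number of components of the boundary is not bounded
either.

\bigskip
{\bf References}

\medskip
[1] V. Alexeev and W. Liu, On accumulation points of volumes of log
surfaces, {\it Izv. Math.} {\bf 83} (2019), 657-675

[2] F. Ambro, Quasi-log varieties, {\it Proc. Steklov Inst. Math.}
{\bf 240} (2003), 214-233

[3] B. Bakker and J. Tsimerman, The Kodaira dimension of complex
hyperbolic manifolds with cusps, {\it Compositio Math.} {\bf 154} (2018),
549-564

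[4] C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of
minimal models for varieties of log general type, {\it J. Amer. Math.
Soc.} {\bf 23} (2010), 405-468

[5] T. de Fernex, J. Koll\'ar and C. Xu, The dual complex of
singularities, {\it Adv. Stud. Pure Math.} {\bf 74} (2017), 103-129

[6] O. Fujino, Fundamental theorems for the log minimal model program,
{\it Publ. Res. Inst. Math. Sci.} {\bf 47} (2011), 727-789

[7] C. D. Hacon, J. McKernan and C. Xu, On the birational automorphisms of
varieties of general type, {\it Annals of Math.} {\bf 177} (2013),
1077-1111

[8] C. D. Hacon, J. McKernan and C. Xu, ACC for log canonical thresholds,
{\it Annals of Math.} {\bf 180} (2014), 523-571

[9] C. D. Hacon, J. McKernan and C. Xu, Boundedness of moduli of varieties
of general type, {\it J. Eur. Math. Soc.} {\bf 20} (2018), 865-901

[10] J.-M. Hwang, On the volumes of complex hyperbolic manifolds with
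cusps, {\it Internat. J. Math.} {\bf 15} (2004), 567-572

[11] J. Koll\'ar, {\it Singularities of the minimal model program,}
Cambridge Univ. Press, 2013

[12] J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic
varieties,} Cambridge Univ. Press, 1998

[13] J. R. Parker, On the volumes of cusped, complex hyperbolic manifolds
and orbifolds, {\it Duke Math. J.} {\bf 94} (1998), 433-464

[14] H. Tsuchihashi, Higher dimensional analogues of periodic continued
fractions and cusp singularities, {\it T\^ohoku Math. J.} {\bf 35} (1983),
607-639

\end{document}
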